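\documentclass[11pt,letterpaper]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Qbar}{\overline{\QQ}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
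\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Large congruences in small dimension, and Tate--Shafarevich groups throughout an isogeny class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the $n$-torsion of any elliptic curve over $\QQ$ is contained in an
absolutely simple abelian variety over $\QQ$ whose dimension is greater than $1$
but only $O((\log n)^{10})$. We prove a similar statement, with the bound
$\exp(O(\sqrt{\log n}))$, for every abelian variety over a number field.
As an application we construct, for every large prime $p$, isogeny classes of
absolutely simple abelian varieties of dimension $O((\log p)^{10})$ in which no
member has an isogeny of degree $p$ and every member has nontrivial $p$-torsion
in its Tate--Shafarevich group.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

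This article is about abelian varieties $B$ over a number field $k$ that admit an
embedding of group schemes
\begin{equation}\label{eq:cong}
A[n]\hookrightarrow B,
\end{equation}
where $A$ is a given abelian variety that has no isogeny factor in common with $B$.
Such a congruence carries Selmer classes from $A$ to $B$, and is one of the few ways
of producing elements of a Tate--Shafarevich group \cite{CM,AS}. The standard example
is the kernel of the trace map on the Weil restriction of $A$ along a suitable
extension of degree $n$, which has dimension $(n-1)\dim A$. The Frey--Mazur conjecture
suggests that $\dim B$ has to grow with $n$. We show that it may grow very slowly,
even when we insist that $\End(B_{\kbar})=\ZZ$.

Our model is Ribet's level raising \cite{ribet}. There the curve $X_0(Nq)$ maps to
$X_0(N)\times X_0(N)$, and the congruences between the old and new parts of its
Jacobian are governed by the kernel of a matrix
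\begin{equation}\label{eq:matrix}
\begin{pmatrix}a&\varphi\\ \varphi&a\end{pmatrix},
\end{equation}
with $a=q+1$ and $\varphi=T_q$. On an elliptic factor of $J_0(N)$ the operator $T_q$
is a scalar, so the modulus is $O(q)$. We replace $X_0(N)$ by a curve $Y$ whose
Jacobian contains $\kappa$ copies of $A$, and $X_0(Nq)$ by a general very ample curve
on $Y\times Y$. Then $\varphi$ can act through any symmetric $\kappa\times\kappa$
matrix, and the modulus can be exponential in $\kappa$. The part of Ihara's lemma is
played by the Lefschetz hyperplane theorem.

The curves $Y$ are constructed in Section~\ref{sec:orth}, and
Section~\ref{sec:lef} collects the facts on hyperplane sections that we need. In
Section~\ref{sec:cong} we choose $\varphi$. Theorem~\ref{T:general} then gives, for every
$A/k$ and every $n\ge2$, an embedding \eqref{eq:cong} with $\End(B_{\kbar})=\ZZ$ and
\[\dim A<\dim B\le \exp\bigl(c_A\sqrt{\log n}\bigr).\]
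When $A$ is an elliptic curve over $\QQ$, Theorem~\ref{T:elliptic} lowers the upper bound to
$c_A(\log n)^{10}$. Hence any bound of Frey--Mazur type in dimension $g$ must be
at least exponential in a power of $g$.

Section~\ref{sec:descent} contains the application that prompted this work.
Bruin, Flynn and Testa \cite{BFT} used a $(3,3)$-isogeny to find $3$-torsion in the
Tate--Shafarevich groups of absolutely simple abelian surfaces, and surfaces with
$p$-torsion are now known for all $p\le13$, see \cite{FL}. For arbitrary $p$,
absolutely simple examples were given by Shnidman and Weiss \cite{SW} and by Flynn and
Shnidman \cite{FS}, the latter in dimension $p-1$. In both constructions the abelian
varieties have many endomorphisms, and the elements found are killed by an isogeny
whose kernel is built from groups of order $p$. Theorem~\ref{T:sha} gives, for any $r$ and all
sufficiently large $p$, abelian varieties over $\QQ$ of dimension $O((\log p)^{10})$ with
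geometric endomorphism ring $\ZZ$ such that
\[\dim_{\FF_p}\Sha(B'/\QQ)[p]\ge r\quad\text{for \emph{every} $B'$ in the isogeny class.}\]
None of these $B'$ has a rational subgroup of order $p$.

One would like to bound the dimension independently of $p$. We do not achieve this.
In particular it remains open whether infinitely many primes occur in the
Tate--Shafarevich groups of elliptic curves over $\QQ$, see \cite{BC}.

\section{Orthogonal maps to an abelian variety}\label{sec:orth}

Let $k$ be a number field, with a fixed embedding in $\CC$. Unless we say otherwise,
curves are smooth, projective and geometrically connected. If $\alpha$ is a homomorphism of
principally polarized abelian varieties, then $\alpha^\dagger$ denotes its dual. If $Y$ is a curve
and $A$ is principally polarized, then a morphism $f\colon Y\to A$ induces
$f_*\colon\Jac(Y)\to A$, and we abbreviate $(f_*)^\dagger$ to $f^\dagger$.

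We say that morphisms $f_1,\dots,f_\kappa\colon Y\to A$ over $k$ form an
\emph{orthogonal family of norm $m\ge1$} if
\[f_{i*}f_i^\dagger=m\quad\text{and}\quad f_{i*}f_j^\dagger=0\ \text{ for } i\ne j.\]
We call the family \emph{primitive} if
$f_1^\dagger+u_2f_2^\dagger+\dots+u_\kappa f_\kappa^\dagger$ is injective for all integers
$u_2,\dots,u_\kappa$. We want large families for which $m$ and the genus of $Y$ are small.

\begin{lemma}\label{L:fibre}
Let $x_i\colon X_i\to\PP^1$, for $i=1,\dots,\kappa$, be finite maps of curves with pairwise
disjoint branch loci. Then their fibre product $Y$ is a curve. Its projections $\pi_i$
satisfy $\pi_{i*}\pi_j^*=0$ on Jacobians for $i\ne j$, and
$\sum\pi_i^*\colon\prod\Jac(X_i)\to\Jac(Y)$ is injective.
\end{lemma}

\begin{proof}
Over each point of $\PP^1$ at most one $x_i$ is ramified, so $Y$ is smooth. Fix a point
$b\in\PP^1(\CC)$ that is not a branch point. For each $i$ choose a closed topological disc
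$\Delta_i$ whose interior contains $b$ and the branch points of $x_i$, and which contains no other
branch point. Since $x_i$ is a trivial cover outside $\Delta_i$, the surface
$X_i^\circ=x_i^{-1}(\Delta_i)$ is $X_i(\CC)$ with some open discs removed. The part of $Y(\CC)$
above $\Delta_i$ is a disjoint union of copies of $X_i^\circ$, and on each copy the projections
$\pi_j$ with $j\ne i$ factor through a disc.

It follows that two points above $b$ that differ in one coordinate can be joined by a path,
so $Y(\CC)$ is connected. It also follows that $H_1(Y,\ZZ)\to\bigoplus H_1(X_i,\ZZ)$ is
surjective, which is dual to the asserted injectivity. Finally, for $i\ne j$ the map
$\pi_{i*}\pi_j^*$ is a multiple of $x_i^*x_{j*}$, which factors through $\Jac(\PP^1)=0$.
\end{proof}

Note that branch loci can always be made disjoint by composing with elements of $\PGL_2(k)$.

\begin{cor}\label{C:general}
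Let $X$ be a curve of positive genus over $k$ with a rational point. There is a constant
$\gamma$ with the following property. For every $\kappa\ge1$ there is a curve $Y$ of genus at most
$\gamma^\kappa$ with a primitive orthogonal family of $\kappa$ maps to $\Jac(X)$ of norm
$m\le\gamma^\kappa$, and with a $k$-rational divisor of degree $m$.
\end{cor}

\begin{proof}
Fix a map $X\to\PP^1$, of degree $e$ say, and apply Lemma~\ref{L:fibre} to $\kappa$ of its
translates under $\PGL_2(k)$. Compose the $\pi_i$ with an embedding $X\to\Jac(X)$. We have
$m=\deg\pi_i=e^{\kappa-1}$, and the fibre of $\pi_1$ above the rational point has degree $m$. By
the Riemann--Hurwitz formula, the genus of $Y$ is $O(\kappa e^\kappa)$.
\end{proof}

For elliptic curves over $\QQ$, modular curves do exponentially better.

\begin{lemma}\label{L:modular}
Let $E$ be an elliptic curve over $\QQ$. For every $\kappa\ge1$ there is a curve $Y$ over $\QQ$ of
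genus $O(\kappa^3)$ with an orthogonal family of $\kappa$ maps to $E$ of norm $O(\kappa^3)$.
Moreover $Y$ has an effective rational divisor of odd degree $O(\kappa^2)$, and its primes of bad
reduction are $O(\kappa)$. The implied constants depend only on $E$.
\end{lemma}

\begin{proof}
Let $\pi\colon X_0(N)\to E$ be a modular parametrisation \cite{BCDT}. Choose a prime
$q\equiv3\pmod 4$ with $q>\max(N,4\kappa+3)$ and $q=O(\kappa)$. Let $Z/\QQ$ be the compactified
coarse moduli space of triples $(\sE,C,\alpha)$, where $\sE$ is an elliptic curve, $C$ is a
cyclic subgroup of order $N$, and $\alpha\colon\FF_q^2\to\sE[q]$ is an isomorphism taken up to
scalars. The group $\PGL_2(\FF_q)$ acts on $Z$ over $\QQ$. There are two geometric components,
and they are interchanged by the elements of non-square determinant. One such element is
$\sigma=\diag(1,-1)$. So $Y=Z/\langle\sigma\rangle$ is geometrically connected, and a geometric
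component $Z_0$ of $Z$ maps isomorphically onto $Y_{\Qbar}$.

The cover $Z_0\to X_0(N)$ is Galois with group $\PSL_2(\FF_q)$, of order $e=q(q^2-1)/2$. Hence
$Y$ has genus $O(q^3)$. It has good reduction outside $Nq$ by \cite{DR}. As $\sigma$ fixes a
line in $\FF_q^2$, there is a map $Y\to X_0(Nq)$ over $\QQ$. Its degree $q(q-1)/2$ is odd, and the
pullback of a rational cusp is the required divisor.

For a line $x\in\PP^1(\FF_q)$, define $g_x\colon Z\to E$ by
\[g_x(\sE,C,\alpha)=\pi\bigl(\sE/\alpha(x),\,(C+\alpha(x))/\alpha(x)\bigr).\]
This morphism is defined over $\QQ$ and has degree $e\deg\pi$ on $Z_0$. The degree is a positive
definite quadratic form on the group of maps $Z_0\to E$ modulo constants. Write
$\langle\ ,\ \rangle$ for the bilinear form with $\langle g,g\rangle=\deg g$. Since
$\PSL_2(\FF_q)$ permutes the $g_x$ doubly transitively, there are numbers $\beta$ and $\mu$ with
\[\langle g_x,g_y\rangle=\beta\ \text{ for }x\ne y,\qquad \langle g_x,g_x\rangle=\beta+\mu.\]
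We have $2\mu=\deg(g_x-g_y)\le4e\deg\pi$. On the upper half plane, two of the $g_x$ are
$z\mapsto\pi(qz)$ and $z\mapsto\pi(z/q)$. Their Fourier expansions show that their difference is
not constant, so $\mu>0$.

Choose $\kappa$ disjoint subsets of $\FF_q^\times$ of size four, of the form
$\{\pm x_i,\pm y_i\}$, and put
\[f_i=g_{x_i}+g_{-x_i}-g_{y_i}-g_{-y_i}.\]
These maps are invariant under $\sigma$, so they descend to morphisms $Y\to E$ over $\QQ$. They
satisfy $\langle f_i,f_i\rangle=4\mu$, and $\langle f_i,f_j\rangle=0$ for $i\ne j$. The
endomorphism $f_{i*}f_j^\dagger$ lies in $\End_\QQ(E)=\ZZ$ and has trace
$2\langle f_i,f_j\rangle$. So the family is orthogonal of norm $4\mu=O(q^3)$.
\end{proof}

\begin{cor}\label{C:modular}
Let $E$ be an elliptic curve over $\QQ$. For every $\kappa\ge1$ there is a curve over $\QQ$ of
genus $O(\kappa^3)$ with a primitive orthogonal family of $\kappa$ maps to $E$ of norm
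$O(\kappa^3)$.
\end{cor}

\begin{proof}
Take $Y$ and a family $f_1,\dots,f_\kappa$ of norm $m$ from Lemma~\ref{L:modular}. Let
$x\colon E\to\PP^1$ have degree $2$, and apply Lemma~\ref{L:fibre} to $x$ and a suitable translate of
$x\circ f_1$. The fibre product is a double cover of $Y$ with $8m$ branch points. Its projection to
$E$, together with the pullbacks of $f_1,\dots,f_{\kappa-1}$, is an orthogonal family of norm
$2m$. If we list the projection first, then the family is primitive by the last assertion of
Lemma~\ref{L:fibre}.
\end{proof}

\section{Hyperplane sections of the square of a curve}\label{sec:lef}

Let $Y$ be a curve over $k$ with Jacobian $J$. Embed $S=Y\times Y$ in projective space by a very
ample line bundle $L$, and let $U$ be the variety of hyperplanes transversal to $S$. A point of
$U(k)$ gives a curve $i\colon C\to S$ and a homomorphism $i_*\colon\Jac(C)\to J\times J$, with dual
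$i^\dagger$. We put
\[B=\ker i_*,\qquad e_L=i_*i^\dagger\in\End(J\times J),\qquad K=\ker e_L.\]
By the projection formula, $e_L$ is induced by the cup product with $c_1(L)$ from $H^1(S,\ZZ)$ to
$H^3(S,\ZZ)=H_1(S,\ZZ)$. So $e_L$ and $K$ do not depend on the hyperplane, although $B$ does.

We use the following classical results of Lefschetz, for which we refer to \cite{lamotke}. The map
$H_1(C,\ZZ)\to H_1(S,\ZZ)$ is surjective. Its kernel $\Lambda$ is spanned by the vanishing cycles.
The image $\Gamma$ of $\pi_1(U(\CC))$ in the automorphism group of $\Lambda$ is generated by the transvections
\[T_\delta\colon x\mapsto x\pm\langle x,\delta\rangle\delta\]
in the vanishing cycles $\delta$, where $\langle\ ,\ \rangle$ is the intersection form. Up to sign, the
vanishing cycles form one orbit under $\Gamma$.

\begin{lemma}\label{L:kernel}
The group $B$ is an abelian variety with $H_1(B,\ZZ)=\Lambda$. The map $i^\dagger$ identifies $K$ with
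the kernel of the polarization $B\to B^\vee$ inherited from $\Jac(C)$.
\end{lemma}

\begin{proof}
Since $i_*$ is surjective on integral homology, its kernel is connected and its dual is injective.
The dual of $0\to B\to\Jac(C)\to J\times J\to0$ shows that $\Jac(C)\to B^\vee$ has kernel
$i^\dagger(J\times J)$. This meets $B$ in $i^\dagger(K)$.
\end{proof}

In particular the form on $\Lambda$ is nondegenerate, and the dual lattice satisfies
$\Lambda^\vee/\Lambda=K(\kbar)$.

\begin{lemma}\label{L:monodromy}
\begin{enumerate}
\item For any field $F$, every proper $\Gamma$-stable subspace of $\Lambda\otimes F$ lies in the
radical of the form.
\item If $\Lambda\ne0$, then every subgroup of finite index in $\Gamma$ acts irreducibly on
$\Lambda\otimes\CC$.
\item Every $\Gamma$-stable lattice in $\Lambda\otimes\QQ_p$ is a scalar multiple of one that lies
between $\Lambda\otimes\ZZ_p$ and $\Lambda^\vee\otimes\ZZ_p$.
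\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a stable subspace contains an element $x$ outside the radical. Then
$\langle x,\delta\rangle\ne0$ for some vanishing cycle $\delta$. The subspace contains $T_\delta x-x$, hence
$\delta$, hence all vanishing cycles. This proves (1).

A subgroup of finite index contains $T_\delta^N$ for some $N\ge1$ and all $\delta$. As
$T_\delta^N-1=N(T_\delta-1)$, it has the same stable subspaces as $\Gamma$, and (2) follows from (1).

For (3), scale the lattice so that its pairings with $\Lambda$ generate $\ZZ_p$. It is then contained
in $\Lambda^\vee\otimes\ZZ_p$, and it has an element whose pairing with some $\delta$ is a unit. As before,
it contains all vanishing cycles.
\end{proof}

The \'etale fundamental group of $U$ acts on the Tate module $T_\ell B=\Lambda\otimes\ZZ_\ell$. We call a
point of $U(k)$ \emph{$\ell$-general} if $\Gal(\kbar/k)$ has the same image as this fundamental group.
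The Galois image then contains the closure of $\Gamma$ as a normal subgroup. By Serre's form of Hilbert's
irreducibility theorem for $\ell$-adic Lie groups, the points that are not $\ell$-general lie in a thin
set \cite[\S10.6]{serreMW}. Since $U$ is open in a projective space, the complement of a thin set in
$U(k)$ is dense in $U(k_v)$ for every place $v$, see \cite[\S3.5]{serreTopics}.

\begin{cor}\label{C:end}
If $B\ne0$ and the hyperplane is $\ell$-general for some $\ell$, then $\End(B_{\kbar})=\ZZ$.
\end{cor}

\begin{proof}
An endomorphism is defined over a finite extension of $k$, so it commutes with a subgroup of finite
index in $\Gamma$. By Lemma~\ref{L:monodromy}(2) it acts on $\Lambda$ as a scalar.
\end{proof}

\section{The congruence}\label{sec:cong}

By Lemma~\ref{L:kernel}, it is enough to find a line bundle $L$ of small degree for which $K$ contains
$A[n]$.

\subsection{Choice of a matrix}

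Let $n\ge2$, $M\ge2$ and $s\ge1$ be integers with $M^s>n$, and put
\[u=(1,M,\dots,M^{s-1})^T,\qquad c=2sM^2.\]

\begin{lemma}\label{L:matrix}
For every integer $t$ there is a symmetric $s\times s$ integer matrix $\Phi_0$ with
$\Phi_0u\equiv tu\pmod n$ whose eigenvalues all have absolute value less than $c$.
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_s$ be the standard basis of $\RR^s$. Put $w_i=Me_i-e_{i+1}$ for $i<s$, and let $w_s$ be
the vector of digits of $n$ in base $M$. Then $w_i\cdot u=0$ for $i<s$ and $w_s\cdot u=n$. So the $w_i$
form a basis of $\RR^s$, and
\[\sum_i|w_i|^2\le s(M^2+1)+s(M-1)^2\le c.\]
The matrices $b_{ii}=w_iw_i^T$ and $b_{ij}=w_iw_j^T+w_jw_i^T$, for $i<j$, form a basis of the space of
real symmetric matrices, and they satisfy $b_{ij}u\equiv0\pmod n$. For the norm $\|b\|^2=\tr(b^2)$ we have
\[\sum_{i\le j}\|b_{ij}\|^2\le2\Bigl(\sum_i|w_i|^2\Bigr)^2\le2c^2.\]
By rounding Gram--Schmidt coordinates one at a time, we see that every symmetric matrix lies within distance
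$\frac12(\sum\|b_{ij}\|^2)^{1/2}<c$ of the lattice spanned by the $b_{ij}$. Choose $b$ in this lattice with
$\|tI-b\|<c$ and take $\Phi_0=tI-b$.
\end{proof}

Note that the bound $c$ does not depend on $t$.

\subsection{Choice of a line bundle}

Let $\rho\ge1$ and $\kappa=\rho s$. Suppose that $Y$ has genus $g$ and carries an orthogonal family
$f_1,\dots,f_\kappa$ of norm $m$, with values in a principally polarized abelian variety $A$ of
dimension $h\ge1$. Write $F=(f_1,\dots,f_\kappa)\colon Y\to A^\kappa$, so that $F_*F^\dagger=m$. Let $D$ be a
$k$-rational divisor on $Y$ such that
\begin{equation}\label{eq:D}
\deg D\ge2g+1\quad\text{and}\quad\gcd(2m,n)\mid\deg D,
\end{equation}
and set
\begin{equation}\label{eq:a}
a=2c\kappa mh+\deg D.
\end{equation}
Since $\gcd(2m,n)$ divides $a$, there is an integer $t$ with $a+2mt\equiv0\pmod n$. Let $\Phi$ be the
block diagonal matrix formed by $\rho$ copies of the corresponding $\Phi_0$ from Lemma~\ref{L:matrix}.
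The matrix
\[\begin{pmatrix}cI&-\Phi\\-\Phi&cI\end{pmatrix}\]
is positive definite, so it defines a polarization $\lambda$ of $A^\kappa\times A^\kappa$. Let $\sN$ be the
pullback of the Poincar\'e bundle along $(1,\lambda)$. We define
\begin{equation}\label{eq:L}
L=(F\times F)^*\sN\otimes\bigl(\sO(D)\boxtimes\sO(D)\bigr).
\end{equation}
Geometrically, $\sN$ is the square of an ample line bundle, so it is generated by its sections. The
second factor is very ample. Hence $L$ is very ample, and Section~\ref{sec:lef} applies.

\begin{lemma}\label{L:main}
With these choices the following hold.
\begin{enumerate}
\item We have $L^2\le2a^2$ and $g<\dim B\le2a^2$.
\item If $\rho=1$ and the family is primitive, or if $\gcd(m,n)=1$, then $K$ has a subgroup scheme
isomorphic to $A[n]^\rho$.
\item If $p$ is a prime not dividing $am$, then $K[p^\infty]$ embeds in $A[p^\infty]^{2\kappa}$.
\item If $\deg D$ is odd, then $K$ has odd order.
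\end{enumerate}
\end{lemma}

\begin{proof}
The pullback of the principal polarization of $A$ along $f_i$ has degree
$\frac12\tr(f_{i*}f_i^\dagger\mid H_1(A,\QQ))=mh$. On either factor $A^\kappa$, the bundle $\sN$ represents
$2c$ times the principal polarization. So $L$ has degree $a$ on the fibres $Y_1$ and $Y_2$ of the two
projections of $S$, and
\[c_1(L)=a[Y_1]+a[Y_2]+P\quad\text{with}\quad P\in H^1(Y,\ZZ)\otimes H^1(Y,\ZZ).\]
The Hodge index theorem gives $P^2\le0$, so $L^2\le2a^2$. The first factor in \eqref{eq:L} is nef, so
$L^2\ge2(\deg D)^2$. By adjunction, $C$ has genus $1+\frac12L^2+a(2g-2)$. Since $g\ge1$ and
$a\ge\deg D\ge2g+1$, this lies between $1+(2g+1)^2$ and $2a^2$. Subtracting $2g$ gives (1).

Next we compute $e_L$. The classes $[Y_1]$ and $[Y_2]$ contribute the projectors onto the two factors of
$J\times J$. The class $P$ contributes an off-diagonal matrix, whose entries are the endomorphism of $J$
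induced by $P$ and its dual. Now $P$ is the pullback along $F\times F$ of the mixed K\"unneth
component of $c_1(\sN)$, which induces $2\Phi$ on $A^\kappa$. Therefore $e_L$ is the matrix
\eqref{eq:matrix} with
\[\varphi=2F^\dagger\Phi F_*.\]
(One can read off the normalisation from an elliptic curve, where the matrix
$\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ gives twice the class of the diagonal, and the
diagonal contributes $\left(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\right)$.)

For $(x_1,\dots,x_\rho)\in A[n]^\rho$ put $z=(ux_1,\dots,ux_\rho)\in A^\kappa$. Then $\Phi z=tz$, and so
\[(a+\varphi)F^\dagger z=F^\dagger(a+2mt)z=0.\]
Thus $(F^\dagger z,F^\dagger z)\in K$. The first coordinate of $u$ is $1$, so under either hypothesis of (2)
the resulting homomorphism $A[n]^\rho\to K$ is injective.

If $(x,y)\in K[p^\infty]$ and $p\nmid am$, then $x=-a^{-1}\varphi y$ and $y=-a^{-1}\varphi x$ both lie in
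$F^\dagger(A[p^\infty]^\kappa)$. On that group $F_*$ is injective, which proves (3). If $\deg D$ is odd, then
$a$ is odd and $e_L$ is the identity on the $2$-torsion, which proves (4).
\end{proof}

\subsection{Bounds for the dimension}

\begin{thm}\label{T:general}
Let $A$ be a non-zero abelian variety over a number field $k$. There is a constant $c_A$ such that, for
every $n\ge2$, the group scheme $A[n]$ embeds in an abelian variety $B$ over $k$ with
\[\End(B_{\kbar})=\ZZ\quad\text{and}\quad\dim A<\dim B\le\exp\bigl(c_A\sqrt{\log n}\bigr).\]
\end{thm}

\begin{proof}
Let $X\subset A^\vee$ be a curve through the origin cut out by hyperplanes in some projective embedding,
with $X=A^\vee$ if $\dim A=1$. By the Lefschetz theorem, $A$ embeds in $\Jac(X)$. So we may assume that
$A=\Jac(X)$.

Take $\rho=1$, $s=\lceil\sqrt{\log n}\,\rceil$ and $M=\lfloor n^{1/s}\rfloor+1$, and let $Y$ be given by
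Corollary~\ref{C:general}. As $Y$ has a divisor of degree $m$, we can satisfy \eqref{eq:D} with
$\deg D\le2g+2m$. Then \eqref{eq:a} gives $a\le\exp(O(\sqrt{\log n}))$. Choose a $2$-general hyperplane.
Since $g\ge\dim A$, the theorem follows from Lemma~\ref{L:kernel}, Corollary~\ref{C:end} and
Lemma~\ref{L:main}.
\end{proof}

\begin{thm}\label{T:elliptic}
Let $E$ be an elliptic curve over $\QQ$. There is a constant $c_E$ such that, for every $n\ge2$, the group
scheme $E[n]$ embeds in an abelian variety $B$ over $\QQ$ with
\[\End(B_{\Qbar})=\ZZ\quad\text{and}\quad1<\dim B\le c_E(\log n)^{10}.\]
\end{thm}

\begin{proof}
Take $\rho=1$, $M=2$ and $s=\lfloor\log_2n\rfloor+1$, and use the curve from Corollary~\ref{C:modular}.
The fibre of $f_1$ above the origin has degree $m$, so again we may take $\deg D\le2g+2m$. Now $c=8s$ and
$\kappa=s$, while $g$ and $m$ are $O(s^3)$. Hence $a=O(s^5)$, and we conclude as before.
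\end{proof}

\begin{rmk}
Fix $E/\QQ$, and suppose that $P(g)$ has the following Frey--Mazur property: for primes $p>P(g)$, any abelian
variety over $\QQ$ of dimension at most $g$ that contains $E[p]$ has $E$ as an isogeny factor. It is not known
that such a bound exists. Theorem~\ref{T:elliptic} shows that it would have to satisfy
$P(g)\ge\exp(c'g^{1/10})$ for some $c'>0$ and all large $g$. Rapid growth is also visible in the search of
Frengley and Laird \cite{FL} among newforms of level at most $10^4$. For coefficient fields of degree at most
$1$, $2$, $3$ and $4$, the largest moduli they find are $13$, $59$, $197$ and $739$.
\end{rmk}

\section{Descent}\label{sec:descent}

We write $B^{(d)}$ for the quadratic twist of an abelian variety $B$ by $d$.

\begin{thm}\label{T:sha}
Let $r\ge1$. There is a constant $c_r$ such that for every prime $p>c_r$ there is an abelian variety $B$ over
$\QQ$ with
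\[\End(B_{\Qbar})=\ZZ\quad\text{and}\quad\dim B\le c_r(\log p)^{10}\]
and with the following property. For infinitely many squarefree integers $d$, every abelian variety $B'$ that
is isogenous over $\QQ$ to $B^{(d)}$ satisfies
\[\dim_{\FF_p}\Sha(B'/\QQ)[p]\ge r\]
and has no subgroup scheme of order $p$ over $\QQ$.
\end{thm}

The proof takes up the rest of this section. We twist so that a congruent elliptic curve has a non-zero
$p$-Selmer group while $B$ has a small $2$-Selmer group. The former then has to show up in $\Sha$. The
control of the $2$-Selmer group follows Mazur and Rubin \cite{MR}, whose method was carried over to hyperelliptic
Jacobians by Yu \cite{yu}. The transfer of Selmer classes is the usual visibility argument of \cite{CM,AS}.

\subsection{The isogeny class}

Fix any elliptic curve $E$ over $\QQ$. Implied constants may depend on $E$ and $r$, and $p$ is large. By
\cite{mazur}, $E[p]$ is irreducible. Since complex conjugation has distinct eigenvalues in $\FF_p$, it is
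absolutely irreducible.

We apply Section~\ref{sec:cong} with $A=E$, $n=p$, $M=2$, $s=\lfloor\log_2p\rfloor+1$ and $\rho=2(r+2)$. We take
$Y$ from Lemma~\ref{L:modular}, and a divisor $D$ of odd degree with $2g+1\le\deg D=O(s^3)$. Then
$a=O((\log p)^5)$. For large $p$ we have $p\nmid2am$, so \eqref{eq:D} holds. Also $Y$ and $E$ have good
reduction at $p$.

By the N\'eron mapping property, $F$ extends to the smooth model of $Y$ over $\ZZ_{(p)}$. So \eqref{eq:L}
defines a line bundle on the smooth model of $S$. Its first factor is generated by its sections and its second
is relatively very ample, for the same reasons as before. Thus the embedding of $S$ extends to a closed
immersion over $\ZZ_{(p)}$. Ballico \cite{ballico} proved that a smooth projective surface of degree $e$ over
$\FF_p$ has a transversal hyperplane over $\FF_p$ provided that $p\ge e(e-1)^2$. This applies for large $p$, because
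$e=L^2=O((\log p)^{10})$.

Choose a point of $U(\QQ)$ that reduces to such a hyperplane and is both $2$-general and $p$-general. Let $B$ be
the corresponding abelian variety. It has good reduction at $p$, because $C$ does. Its dimension is
$O((\log p)^{10})$ and its geometric endomorphism ring is $\ZZ$.

\begin{lemma}\label{L:class}
Let $B'$ be isogenous over $\QQ$ to $B^{(d)}$. Then $B'[p]$ has no composition factor of order $p$, and at least
one of $B'$ and $B'^\vee$ has a subgroup scheme isomorphic to $E^{(d)}[p]^{r+2}$.
\end{lemma}

\begin{proof}
Both statements are preserved by twisting, so let $d=1$. Put $T=T_pE$. By Burnside's theorem and Nakayama's
lemma, the Galois image spans $\End_{\ZZ_p}(T)$. Lemma~\ref{L:main}(3) shows that $K[p^\infty]$ is a module over
this matrix algebra. Hence $K[p^\infty]=T\otimes W$ for a finite abelian $p$-group $W$ with trivial action, and
its Galois submodules are the $T\otimes W'$ with $W'\subset W$. By Lemma~\ref{L:main}(2), $W$ has rank at least
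$2(r+2)$.

The radical of the form on $B[p]$ is $K[p]$, which is a sum of copies of $E[p]$. The quotient has even dimension,
and it is zero or irreducible by Lemma~\ref{L:monodromy}(1). The composition factors of the $p$-torsion are an
isogeny invariant, so the first statement follows.

By Lemma~\ref{L:monodromy}(3), $B'$ is related by an isogeny of degree prime to $p$ to $B/H$, for some
$H=T\otimes W'$. We may assume that $B'=B/H$. Then $B'$ contains $T\otimes(W/W')$, and $B'^\vee$ contains the
Cartier dual of $H$. One of $W'$ and $W/W'$ has rank at least $r+2$. As $E[p]$ is self-dual, this proves the second
statement.
\end{proof}

\subsection{Choice of a twist}

Let $\Sigma$ consist of $2$, $p$ and the primes of bad reduction of $E$ and $B$. For each $v\in\Sigma$ we fix a
class $d_v\in\QQ_v^\times/\QQ_v^{\times2}$, with $d_p=1$ and
\begin{equation}\label{eq:local}
E^{(d_v)}(\QQ_v)[p]=0\quad\text{for }v\ne p.
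\end{equation}
This is possible because there are at least four local characters of order dividing $2$, and at most two of them
occur in $E[p]$. We call a squarefree integer $d$ \emph{admissible} if it lies in all the classes $d_v$ and
$E^{(d)}$ has root number $-1$.

Put $N_d=8|d|\prod_{v\in\Sigma}v$. If $\ell\equiv\pm1\pmod{N_d}$ is prime, then $\pm\ell$ is a square in $\QQ_v$ for
all $v\mid N_d$. By the standard formula for the root number of a twist, $E^{(\pm\ell d)}$ has root number
$\pm1$ times that of $E^{(d)}$. The lower sign shows that admissible integers exist. The upper sign shows that if $d$ is
admissible and $\ell\equiv1\pmod{N_d}$, then so is $\ell d$.

\begin{lemma}\label{L:rank}
There are infinitely many admissible $d$ for which $B^{(d)}(\QQ)$ has rank at most $2$.
\end{lemma}

\begin{proof}
We identify the $2$-torsion of every twist of $B$ with $V=B[2]$. By Lemma~\ref{L:main}(4), the polarization of $B$
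has odd degree. So it makes $V$ a symplectic space, and by Tate's local duality the local Kummer images of each twist
are isotropic for the cup product. Let $G=\Gal(\QQ(V)/\QQ)$, and let $G_0$ be the image of $\Gamma$. It is a
normal subgroup of $G$, it is generated by transvections, and it is absolutely irreducible by
Lemma~\ref{L:monodromy}(1). Such a group is a symplectic, orthogonal or symmetric group acting on its natural module
\cite{mclaughlin}, and in each case $\dim H^1(G_0,V)\le1$ by \cite{pollatsek}. As $V^{G_0}=0$, it follows that
$\dim H^1(G,V)\le1$.

Choose $\dim V-2$ vanishing cycles that are linearly independent in $V$, and let $\sigma\in G$ be the product of their
transvections. Its fixed space is the orthogonal complement of these cycles, so $V/(\sigma-1)V$ has dimension $2$. Being
a product of an even number of conjugate involutions, $\sigma$ lies in the commutator subgroup of $G$.

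Suppose that $d$ is admissible and that $\dim\Sel^2(B^{(d)}/\QQ)\ge3$. We will find a prime $\ell\equiv1\pmod{N_d}$ for
which $B^{(\ell d)}$ has a smaller $2$-Selmer group. The bound on $H^1(G,V)$ gives Selmer classes $\xi_1,\xi_2$ whose
restrictions to $\QQ(V)$ are linearly independent. We represent them by cocycles. Since $V$ is absolutely irreducible,
$(\xi_1,\xi_2)$ maps the absolute Galois group of $\QQ(V)$ onto $V^2$. The same is true for the field
$\Omega=\QQ(V,\mu_{N_d})$, because $G$ acts trivially on $\Gal(\Omega/\QQ(V))$ and $V^2$ has no non-zero quotient with
trivial action.

Lift $\sigma$ to an element of $\Gal(\Qbar/\QQ(\mu_{N_d}))$. After multiplying the lift by a suitable element of
$\Gal(\Qbar/\Omega)$, we may assume that the values of $\xi_1$ and $\xi_2$ on it form a basis of $V/(\sigma-1)V$.
Chebotarev's theorem now gives a prime $\ell\equiv1\pmod{N_d}$ at which $\xi_1$ and $\xi_2$ restrict to a basis of the
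unramified subgroup $H^1_{\mathrm{ur}}(\QQ_\ell,V)$.

Let $\eta\in\Sel^2(B^{(\ell d)}/\QQ)$. The local conditions for $B^{(d)}$ and $B^{(\ell d)}$ agree at every place other
than $\ell$: either $\ell$ is a square there, or both are the unramified condition. By global reciprocity, the
restriction $\eta_\ell$ is orthogonal to those of $\xi_1$ and $\xi_2$. The unramified subgroup is its own annihilator, so
$\eta_\ell$ is unramified. Since $\ell$ is odd, $\eta_\ell$ is the Kummer image of a point $P\in B^{(\ell d)}(\QQ_\ell)$ of
$2$-power order. Then $P=2Q$ for a point $Q$ fixed by inertia. But inertia acts on $B^{(\ell d)}[2^\infty]$ through a
non-trivial quadratic character, so $Q=-Q$ and $P=0$.

This shows that $\Sel^2(B^{(\ell d)}/\QQ)$ lies in the subgroup of $\Sel^2(B^{(d)}/\QQ)$ that vanishes at $\ell$, which
has codimension $2$. Repeating the step, we find that every admissible integer has an admissible multiple with
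$2$-Selmer group of dimension at most $2$. As there are infinitely many admissible integers, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:sha}}

Let $d$ be as in Lemma~\ref{L:rank} and let $B'$ be isogenous to $B^{(d)}$. By Lemma~\ref{L:class} it has no subgroup
scheme of order $p$. The groups $\Sha(B'/\QQ)[p]$ and $\Sha(B'^\vee/\QQ)[p]$ have the same dimension. Indeed, the corank of
the $p$-primary part is an isogeny invariant, and the quotients by the divisible subgroups are dual under the
Cassels--Tate pairing \cite[Theorem~I.6.13]{milne}. So, writing $\Delta=E^{(d)}[p]$, we may assume that $B'$ contains
$\Delta^{r+2}$.

For an elliptic curve over $\QQ$ with root number $-1$, the $p^\infty$-Selmer group has odd corank
\cite[Theorem~1.4]{DD}. Hence $\Sel^p(E^{(d)}/\QQ)\ne0$. We claim that the natural map
\begin{equation}\label{eq:transfer}
\Sel^p(E^{(d)}/\QQ)^{r+2}\subset H^1(\QQ,\Delta^{r+2})\longrightarrow H^1(\QQ,B')
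\end{equation}
takes values in $\Sha(B'/\QQ)$. There is nothing to check at the real place, since $p$ is odd. The finite places $v$ fall
into three cases.

Suppose that $v\ne p$, and that $v\in\Sigma$ or $v\mid d$. Then $H^0(\QQ_v,\Delta)=0$. For $v\in\Sigma$ this is
\eqref{eq:local}, and otherwise an element of inertia acts as $-1$. Since $\Delta$ is self-dual, also $H^2(\QQ_v,\Delta)=0$.
The local Euler characteristic formula gives $H^1(\QQ_v,\Delta)=0$.

Suppose that $v\notin\Sigma$ and $v\nmid d$. Then $E^{(d)}$ and $B'$ have good reduction at $v$. The Selmer classes are
unramified, and unramified classes in $H^1(\QQ_v,B')$ vanish \cite[Proposition~I.3.8]{milne}.

Suppose that $v=p$. Then $E^{(d)}$ and $B'$ extend to abelian schemes $\sE$ and $\mathcal{B}$ over $\ZZ_p$, and the Selmer
classes come from the flat cohomology group $H^1(\ZZ_p,\sE[p])$. For odd $p$, homomorphisms between the generic fibres of
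finite flat commutative group schemes over $\ZZ_p$ extend to the group schemes \cite[Corollaire~3.3.6]{raynaud}. So the
inclusion of $\Delta^{r+2}$ extends to a map $\sE[p]^{r+2}\to\mathcal{B}$. Our classes therefore come from
$H^1(\ZZ_p,\mathcal{B})$, which is zero by Lang's theorem and Hensel's lemma. This proves the claim.

The kernel of $H^1(\QQ,\Delta^{r+2})\to H^1(\QQ,B')$ is a quotient of $B''(\QQ)/pB''(\QQ)$, where $B''=B'/\Delta^{r+2}$. The
group $B''(\QQ)$ has rank at most $2$ by Lemma~\ref{L:rank}, and it has no $p$-torsion by Lemma~\ref{L:class}. So the kernel
of \eqref{eq:transfer} has dimension at most $2$, and
\[\dim_{\FF_p}\Sha(B'/\QQ)[p]\ \ge\ (r+2)\dim_{\FF_p}\Sel^p(E^{(d)}/\QQ)-2\ \ge\ r.\]
This completes the proof. \qed

\begin{rmk}
Theorem~\ref{T:sha} does not contain the theorem of \cite{FS}: there the $p$-rank is unbounded in the fixed dimension
$p-1$, whereas our dimension grows with $r$. Also, although $\End(B_{\Qbar})=\ZZ$, the module $B[p]$ is reducible by
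construction. So we do not answer the question in \cite{FS} that asks for examples with irreducible $p$-torsion.
\end{rmk}

\end{document}
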